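\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Formation Energy of Correlated Interstitials and the Stability of the Magnetically Induced Wigner Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the energy of a point defect in the lowest Landau level Wigner crystal over all states of the $M$ surrounding electrons. At low filling $\nu$, with $M$ large and $M\nu$ bounded, the result is the classical defect energy minus $\gamma M\nu$, with $\gamma$ an explicit phonon average. The Hartree-Fock crystal is therefore unstable against a correlated interstitial at every sufficiently small filling, once the correlations involve more than a sharply determined number of electrons, of order $1/\nu$. The defect energy relative to the correlated crystal stays positive. The Jastrow interstitial of Zheng and Fertig does not produce this instability. It expels charge $2m\nu$, and at low filling its energy is positive for every exponent $m<1/\nu$. The proofs use the recent sharp Fourier bound for the triangular lattice.
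\end{abstract}

\maketitle

At low Landau level filling, two-dimensional electrons are expected to freeze into a triangular Wigner crystal (WC). The Hartree-Fock (HF) description of this state \cite{maki} misses correlations that lower its energy \cite{lam,yi}, and it overestimates the activation energy seen in transport \cite{archer,madathil}. Zheng and Fertig \cite{zf} proposed that an interstitial binds vortices, as electrons do in a Laughlin liquid. From an approximate evaluation of its energy, they concluded that the HF crystal is unstable just below $\nu=1/m$. Archer and Jain \cite{archer} carried the idea over to the composite fermion crystal. Their Monte Carlo calculations give defects about three times cheaper than HF ones near $\nu=1/5$. All of these results concern particular trial states. They leave open how far correlations can lower a defect energy, and what a negative value means. We answer both questions at low filling.

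We set the electron density $n$ to one and measure energies in units of $e^2\sqrt n$. The magnetic length then obeys $\ell^2=\nu/2\pi$, and the triangular lattice $\Lambda$ has spacing $a$, with $a^2=2/\sqrt3$. Let $D$ be the set of $M$ sites within distance $L$ of the origin. Each site outside $D$ carries a Gaussian packet of density $p^0(r)=e^{-r^2/2\ell^2}/2\pi\ell^2$. These packets act as fixed charges, and exchange with them is omitted. A further $M+k$ electrons may occupy {\it any} antisymmetric lowest Landau level (LLL) state. If $E_k$ is their lowest Coulomb energy, including the uniform background, the formation energy at fixed density is
\begin{equation}
\epsilon_k(M,\nu)=E_k-E_H-k\mu .
\label{def}
\end{equation}
Here $E_H$ is the Hartree energy of $M$ packets on $D$, and $\mu$ is the chemical potential of the perfect crystal of packets. Exchange corrections to both are exponentially small in $1/\nu$. For point charges, we write $F(Y)$ for the same energy difference, where the configuration $Y$ agrees with $\Lambda$ outside a bounded set and has $k$ extra points. Its infimum over all such $Y$ is $\epsilon_k^{cl}$.

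Our main result is the following. Fix $k$, and let $\nu\to0$ and $M\to\infty$ with $M\nu$ bounded. Then
\begin{equation}
\epsilon_k(M,\nu)=\epsilon_k^{cl}-\gamma M\nu+o(1),\qquad
\gamma=\frac1{8\pi}\left\langle\left(\sqrt{\lambda_1}-\sqrt{\lambda_2}\right)^2\right\rangle>0 .
\label{main}
\end{equation}
The $\lambda_i$ are the eigenvalues of the classical dynamical matrix, and the brackets denote a Brillouin zone average. Moreover $\epsilon^{cl}_0=0$, and $\epsilon^{cl}_k>0$ for $k\neq0$.

We also analyze the state of Ref.~\cite{zf}. With the antisymmetrization dropped, as in that work, its probability density is
\begin{equation}
|\psi|^2\propto e^{-|u|^2/2\ell^2}\prod_{R\in D}|z_R-u|^{2m}\,p^0(z_R-R),
\label{zf}
\end{equation}
where $u$ is the interstitial coordinate. Put $\alpha=m\nu<1$ and $A=2\alpha-1.04$. Let $\epsilon^J$ be the lower limit, as $L\to\infty$, of the formation energy of this state. With no further approximation, we prove that as $\nu\to0$, uniformly in $m$,
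\begin{equation}
\epsilon^J\ge\max\{\epsilon_1^{cl},\ 0.25A_+^{5/2}\}-o(1),
\label{exact}
\end{equation}
where $A_+=\max(A,0)$. To reach the experimental range of fillings, we adopt the approximation of Ref.~\cite{zf} in which each lattice packet is a rigid Gaussian at its mean position. We apply it at fixed $u$, and to all terms of the energy. The result $\epsilon^J_{rig}$ satisfies
\begin{equation}
\epsilon^J_{rig}\ge0.25A_+^{5/2}-1.01\,\nu\qquad(\nu\le1/5).
\label{rigid}
\end{equation}

These results have four consequences. (1) The HF crystal is unstable against a correlated interstitial at every sufficiently small $\nu$, whether or not $\nu$ is near a Laughlin fraction. The energy changes sign at $M\sim\epsilon_1^{cl}/\gamma\nu$. Published values, $\epsilon_1^{cl}\approx0.125$ \cite{archer,classical} and $\gamma\approx0.10$ \cite{gamma}, put this near $1.2/\nu$. (2) The instability is not self-doping of the kind discussed at zero field \cite{doping}. The same gain $\gamma M\nu$ occurs without a defect, and $E_k-E_0-k\mu\to\epsilon_k^{cl}$. In this regime correlations cannot reduce the leading term of the true formation energy at all. (3) At low filling the state (\ref{zf}) has positive energy for every $m$. As $\nu\to1/m$ with $m$ large, it costs at least $0.22$, well above a relaxed classical interstitial. (4) For $m=5,7,9$ and $\nu\to1/m$, Eq.~(\ref{rigid}) gives $\epsilon^J_{rig}>0.02,\ 0.08,\ 0.11$. Negative values were reported there in Ref.~\cite{zf}, for a square lattice.

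To see why the Jastrow factor is costly, hold $u$ fixed. The lattice electrons are then independent. The one belonging to a site at distance $r=|R-u|$ has density $p_R\propto|z-u|^{2m}p^0(z-R)$. Its normalization is the Laguerre polynomial $L_m(-r^2/2\ell^2)$, familiar from photon-added coherent states \cite{agarwal}. Up to a constant, the logarithm of this polynomial is $\varphi(r)=\sum_j\ln(r^2+2\ell^2c_j)$, where the $m$ zeros $c_j>0$ of $L_m$ have mean $m$. With $r_h^2=2m\ell^2=\alpha/\pi$, the peak and the mean of $p_R$ lie on the ray from $u$ through $R$, at distances
\begin{equation}
s=\frac r2+\sqrt{\frac{r^2}4+r_h^2},\qquad \bar s=r+\ell^2\varphi'(r).
\label{shift}
\end{equation}
Both displacements approach $\alpha/\pi r$, so the expelled charge is $2\alpha$. This holds for all $m$ and $\nu$, and is twice the value for a Laughlin liquid. The reason is that a Gaussian packet is a superposition of angular momenta about $u$, which the Jastrow factor both shifts and reweights. Near $\nu=1/m$ the ``interstitial'' thus has the net charge of a vacancy.

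In Ref.~\cite{zf}, the energy among the lattice electrons is evaluated at positions already averaged over $u$. As $\nu\to1/m$, the coordinate $u$ spreads over the sample and these average displacements vanish. The interstitial is then credited with its correlation hole, but the lattice is not charged for making it. The hole is present at every value of $u$, and we shall see that it costs more than it gains.

We now give the derivations, starting with point charges. Write $1/r=(2/\sqrt\pi)\int_0^\infty g_t\,dt$, with $g_t=e^{-t^2r^2}$. Our one deep input is a theorem conjectured by Cohn and Kumar \cite{ck}, whose computer-assisted proof appeared in a recent preprint \cite{oai}. It states that for every $t>0$ there is a real radial Schwartz function $f_t$ such that $f_t\le g_t$ and $\hat f_t\ge0$ everywhere, $f_t=g_t$ on $\Lambda\setminus\{0\}$, and $\hat f_t=0$ at all nonzero reciprocal lattice vectors.

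Put $x=t^2/\pi$, $q_b=\pi|b|^2$ and $\theta_t=\sum'g_t(b)$, where primed sums run over nonzero $b\in\Lambda$. Poisson summation gives $\sum_bf_t(y-b)=\hat f_t(0)=\theta_t+f_t(0)$ for all $y$. The gradients of $g_t-f_t$ and $\hat f_t$ vanish at their zeros. Differentiating the Poisson formula with respect to the lattice spacing therefore gives $\hat f_t(0)=\sum'xq_be^{-xq_b}$. Since $\Lambda$ is congruent to its dual,
\begin{equation}
\theta_t=\frac1x-1+\frac1x{\sum}'e^{-q_b/x},\qquad
f_t(0)={\sum}'(xq_b-1)e^{-xq_b}=1-\frac1{x^2}{\sum}'q_be^{-q_b/x}.
\label{sums}
\end{equation}
The two forms of $f_t(0)$ show that it decreases for $x>0.56$ and for $x<1.8$, and hence everywhere.

The chemical potential for the interaction $g_t$ is $\theta_t+f_t(0)/2$, apart from a background term that cancels in $F$. Let $\delta\rho$ be the density of $Y$ minus that of $\Lambda$. Split $g_t$ into $f_t$ and $g_t-f_t$. The first part sees a constant lattice potential, and the second vanishes on every lattice pair. Hence $F=(2/\sqrt\pi)\int F_t\,dt$, with
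\begin{equation}
F_t=\tfrac12\langle\delta\rho,f_t*\delta\rho\rangle+\sum_{\{y,y'\}\subset Y}(g_t-f_t)(y-y').
\label{identity}
\end{equation}
Both terms are nonnegative, so $\epsilon_0^{cl}=0$. Similarly, the potential $\theta_t(y)=\sum_{y'\ne y}g_t(y-y')$ at a point $y\in Y$ satisfies
\begin{equation}
\theta_t(y)-\theta_t=(f_t*\delta\rho)(y)+\sum_{y'\ne y}(g_t-f_t)(y-y').
\label{potential}
\end{equation}
From these we obtain
\begin{equation}
F_t\ge\sum_{\{y,y'\}}[g_t(y-y')-f_t(0)]_+,\qquad
F_t\ge\frac{\sum_y[\theta_t-\theta_t(y)]_+^2}{2(1+\theta_t)} .
\label{two}
\end{equation}
The first follows from $f_t\le f_t(0)$. For the second, let $d_y=\theta_t-\theta_t(y)$ on any finite set of points where this is positive. Equation (\ref{potential}) and the Schwarz inequality give $(\sum d_y^2)^2\le2F_t\sum d_yd_{y'}f_t(y-y')$. Using $f_t\le g_t$ and $2d_yd_{y'}\le d_y^2+d_{y'}^2$, the last sum is at most $(1+\theta_t)\sum d_y^2$. Thus an electron cannot sit in a potential deeper than that of a lattice site without raising the total energy.

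These inequalities limit the number of misplaced electrons \cite{rigidity}. Call a point $\eta$-regular if exactly six others lie within $3a/2$ of it, and these are within $\eta$ of the corners of a regular hexagon of side $a$ centered on it. If no two points are closer than $r_0$, at most $C(\eta,r_0)F$ points are irregular. To prove this, choose $\eta_2\ll\eta$, then $t_0\gg\eta_2^{-1/2}$, then $\eta_1\ll t_0^{-2}$. For large $t$ we have $f_t(0)\ll g_t(a-\eta_1)$. The first inequality in (\ref{two}), integrated over a unit interval of such $t$, leaves at most $CF$ pairs closer than $a-\eta_1$. Take a point $y$ with no such pair within $3a$. If it has five or fewer neighbors within $a+\eta_2$, then $\theta_t(y)\le5.5e^{-t^2a^2}$ for $t_0\le t\le t_0+1$, whereas $\theta_t\ge6e^{-t^2a^2}$. The second inequality allows at most $CF$ such points. Every remaining point has six neighbors, mutually at least $a-\eta_1$ apart, in a thin annulus. They form a nearly regular hexagon and leave no room for a seventh.

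Integrating the first inequality in (\ref{two}) also gives, for any set of pairs,
\begin{equation}
F\ge\sum\left(|y-y'|^{-1}-b_0\right),\qquad b_0=\frac2{\sqrt\pi}\int_0^\infty f_t(0)\,dt<\infty .
\label{close}
\end{equation}
So if $F$ is small enough, the points are separated and all are regular. The nearest neighbor bonds then triangulate the plane, with six triangles at each vertex. Making these equilateral produces a complete, flat, simply connected surface, so the triangulation is isomorphic to that of $\Lambda$. Far from the origin the isomorphism is a lattice symmetry, and counting the points inside gives $k=0$. Hence $\epsilon_k^{cl}>0$ for $k\ne0$.

We next collect what is needed about zero-point motion. Let ${\cal D}_P$ be the classical Hessian for displacing a set $P$ of $N$ sites, with all other sites fixed. It is positive definite. Indeed, a displacement $\xi$ gives $\delta\rho=-\sum\xi_R\cdot\nabla\delta_R$ to first order. The Fourier transform of this is analytic and cannot vanish on a neighborhood of the origin, where $\hat f_t>0$, so the first term of Eq.~(\ref{identity}) is positive. For any positive matrix ${\cal M}$, separating cyclotron and guiding center coordinates shows that the least LLL expectation of $\frac12\xi\cdot{\cal M}\xi$ is $\ell^2\zeta({\cal M})$, where
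\begin{equation}
\zeta({\cal M})=\tfrac14\,{\rm tr}\,{\cal M}+\tfrac14\,{\rm tr}\,[-(J{\cal M})^2]^{1/2}
\end{equation}
and $J$ rotates each displacement by $90^\circ$. We use ${\cal M}={\cal D}_P+\tau$ and ${\cal M}={\cal D}_P^2/({\cal D}_P+2\tau)$, with $\tau>0$. The lattice Hessian has a summable kernel. For regions with a vanishing boundary fraction, traces per site of polynomials in ${\cal D}_P$ and $J$ therefore converge to zone averages. By uniform polynomial approximation, letting $N\to\infty$ and then $\tau\to0$ gives in both cases
\begin{equation}
\zeta({\cal M})/N\to\zeta_\infty=\tfrac14\left\langle(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2\right\rangle ,
\label{szego}
\end{equation}
which is the harmonic energy of Lam and Girvin \cite{lam}. For independent packets the coefficient is $\frac12\langle\lambda_1+\lambda_2\rangle$ instead. The difference is $2\pi\gamma$, which is positive because the two branches differ at small wavevector. Also, $\mu$ differs from its classical value by $O(\nu)$. To prove Eq.~(\ref{main}), it remains to show that the lowest energy, measured from the same reference as $F$, is $\epsilon_k^{cl}+\zeta_\infty M\ell^2+o(1)$.

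For the upper bound, take a nearly optimal $Y$ that differs from $\Lambda$ only in a fixed disk. Put Gaussian packets at its points in that disk. On the rest $P$ of $D$, use the LLL ground state of $\frac12\xi\cdot({\cal D}_P+\tau)\xi$. Then $|\Psi|^2$ is a Gaussian centered on $Y$, with covariance between $\ell^2/2$ and $C\ell^2$. Expand each pair interaction to second order. The remainders total $O(M\ell^3)$, the defect changes the Hessian by a summable amount, and the width of the fixed packets contributes $O(L\ell^2)$. The energy is thus at most $F(Y)+\ell^2\zeta({\cal D}_P+\tau)+o(1)$. Antisymmetrization does not alter this. The overlap of $|\Psi|$ with its image under a permutation $\varpi$ is at most $\exp(-c\sum_i|y_i-y_{\varpi i}|^2/\ell^2)$. The sum over nontrivial $\varpi$ is then at most $(1+e^{-c'/\nu})^{M+k}-1$, and inserting the Hamiltonian costs only powers of $M$ and $1/\ell$. Equation (\ref{szego}) completes the upper bound.

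For the lower bound, the defect energy and the zero-point energy must be extracted from the same Hamiltonian without double counting. We do so by relaxing the crystalline parts of each configuration. Fix a large $G_0$, and let $G$ be $F$ with the pair potential replaced by $\min(1/r,1/r_0)$. For small $\ell$ this lies below both $1/r$ and the potential of a fixed packet, so it suffices to bound the expectation of $G$. By Eq.~(\ref{close}), we may choose $r_0$ so that any pair closer than $r_0$ forces $G>G_0+1$. Otherwise $G=F$, and so $G\ge\epsilon_k^{cl}$ always. In a nearly minimizing state the upper bound gives $\langle G\rangle\le C_0$. Thus $G\le G_0$ with probability at least $1-C_0/G_0$.

Lay down a randomly shifted grid of squares $B$ of side $K$, separated by corridors of width $d$, and keep those inside the circle of radius $L$. For a configuration $X$ with $G\le G_0+1$, define
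\begin{equation}
\Gamma_B(X)=\max_{|\xi|\le\eta}\left[G(X)-G(X+\xi)-\tau|\xi|^2\right]\ge0 ,
\end{equation}
where $\xi$ moves only the $N_B$ electrons in $B$. For other configurations set $\Gamma_B=0$. Now make the optimal moves in all squares at once. The cross terms between squares are bounded by $C\sum|\xi_i||\xi_j|/|y_i-y_j|^3$, and hence by $C(r_0)d^{-1}\sum|\xi_i|^2$. We take $\tau=C(r_0)/d$ to absorb them. The relaxed configuration still has $G\ge\epsilon_k^{cl}$, and therefore
\begin{equation}
G(X)\ge\epsilon_k^{cl}+\sum_B\Gamma_B(X).
\label{split}
\end{equation}

Call $B$ good if $G\le G_0$ and the electrons within $1/\eta$ of $B$ match the sites of a rigidly moved copy of $\Lambda$ to within $\eta$, with none of these sites within $4\eta$ of the edge of $B$. When $G\le G_0$, only $O(1)$ electrons are irregular, for any fixed tolerance. Adjacent regular hexagons fit together, so all but $O(1)$ electrons have such a neighborhood. A free electron beyond radius $L+a$ is too close to a fixed one to be regular, and only $O(KL)$ electrons lie near that circle. The expected fraction of the free electrons that lie in good squares is thus at least $1-C_0/G_0-Cd/K-C_K\eta-o(1)$.

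Fix $N_B=N$ and the positions of all electrons outside $B$. The wavefunction is an LLL function of the remaining $N$ coordinates. Within $2\eta$ of a good configuration, the Hessian of $G$ in these coordinates tends uniformly to that of a perfect patch, ${\cal D}_P$, as $\eta\to0$. In particular $G$ is strictly convex there. Consequently a good configuration either has $\Gamma_B\ge\zeta_\infty N\ell^2$, or has a gradient $O(\ell)$ and lies within $C_1\ell$ of a local minimum $X^*$. For any fixed $C_2>C_1$ and small $\ell$, the balls of radius $C_2\ell$ about distinct such minima are disjoint. On each ball, completing the square gives
\begin{equation}
\Gamma_B\ge(1-\delta)\,Q(X-X^*),\qquad Q(\xi)=\tfrac12\,\xi\cdot{\cal M}\xi,\qquad {\cal M}=\frac{{\cal D}_P^2}{{\cal D}_P+2\tau},
\end{equation}
where $\delta\to0$ with $\eta$.

If $C_2$ is large enough, every LLL function obeys
\begin{equation}
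\int_{\rm ball}Q|\Psi|^2\ge(1-\delta)\,\ell^2\zeta({\cal M})\int_{\rm ball}|\Psi|^2 .
\end{equation}
Suppose not. Translate the ball to the origin, scale $\ell$ to one, and normalize a sequence of counterexamples on balls with $C_2\to\infty$. Their bounded values of $\langle Q\rangle$ prevent weight from escaping to infinity. They are holomorphic up to the Gaussian factor, so a subsequence converges to a normalized LLL function with $\langle Q\rangle\le(1-\delta)\zeta({\cal M})$. This is impossible. The choice of $C_2$ is uniform, since there are finitely many patches up to rigid motions.

Adding the contributions of the balls and of the other good configurations, and using Eq.~(\ref{szego}), we find $\langle\Gamma_B\rangle\ge(\zeta_\infty-\delta')\ell^2\langle N_B1_{B\,{\rm good}}\rangle$. Choose $G_0$, $d$, $K$, $1/\eta$ and $C_2$ large, in that order, so that $\delta'$ and the excluded fraction are as small as desired. Then let $\nu\to0$. Since $M\ell^2$ is bounded, Eq.~(\ref{split}) gives the matching lower bound, and Eq.~(\ref{main}) is proved.

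We turn to the state (\ref{zf}). It suffices to bound the energy at each fixed $u$ with $|u|\le L/2$ \cite{tail}. We first find the classical cost of its correlation hole, taking $A>0$. Put $\beta=r_h^2/(r^2+r_h^2)$. Both distances in Eq.~(\ref{shift}) are at least $r(1+\beta)$. For $\bar s$ this is Jensen's inequality applied to the $c_j$. For $s$ it follows from $s=r+r_h^2/s$ and $s^2\le r^2+2r_h^2$. Let $Y$ consist of $u$, the sites outside $D$, and points $y_R$ with $|y_R-u|\ge r(1+\beta)$ for $R\in D$. For the latter,
\begin{equation}
g_t(y_R-u)\le\exp[-t^2r^2-\alpha x(2-\beta-\beta^2)] .
\end{equation}
The right side is completely monotone in $r^2$, and so is a positive mixture of Gaussians. By Poisson summation, its lattice sum is largest when $u$ is a lattice site. There $\beta+\beta^2\le\alpha/q_b$ for $b\neq0$. At fixed $t$, as $L\to\infty$, we obtain
\begin{equation}
\theta_t-\theta_t(u)\ge\theta_t(1-e^{-2\alpha x})-1-\alpha^2x{\sum}'e^{-xq_b}/q_b-o(1).
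\end{equation}
Let $x\le A/6$. The exponential sums in Eq.~(\ref{sums}) then contribute less than $10^{-6}$, and the first term above is at least $2\alpha-4x$. The first three shells have six sites each, with $q_b=q_1,3q_1,4q_1$ and $q_1=2\pi/\sqrt3$. All other sites have $q_b\ge7q_1$. The last sum is therefore at most
\[
\frac6{q_1}\left(1+\frac13+\frac14-\frac37\right)+\frac{\theta_t}{7q_1}\le1.92+\frac{0.0394}x .
\]
For large $L$ this yields
\begin{equation}
\theta_t-\theta_t(u)\ge A-6x+5\times10^{-4}.
\label{deficit}
\end{equation}

Now set $x'=\min(x,A/24)$, $t'=\sqrt{\pi x'}$ and $\lambda=x'/x\ge1/4$. Let $\phi$ be the normalized Gaussian at $u$ for which $g_t*\phi=\lambda g_{t'}(\cdot-u)$; for $\lambda=1$ it is a point charge. Since $f_t\le g_t$, we have $\langle\phi,f_t*\phi\rangle\le\lambda/(2-\lambda)$. By Eqs.~(\ref{sums}) and (\ref{deficit}),
\[
-\langle\phi,f_t*\delta\rho\rangle\ge\hat f_t(0)-\lambda[1+\theta_{t'}(u)]\ge\lambda(A-6x').
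\]
The Schwarz inequality and Eq.~(\ref{identity}) give $F_t\ge\frac12\lambda(2-\lambda)(A-6x')^2$. Integrating, with $v^2=24x/A$, and using Fatou's lemma,
\begin{equation}
\liminf_{L\to\infty}\frac2{\sqrt\pi}\int_{x\le A/6}F_t\,dt\ge\frac{A^{5/2}}{\sqrt{24}}\left[\int_0^1\Big(1-\frac{v^2}4\Big)^2dv+\frac9{16}\int_1^2\Big(\frac2{v^2}-\frac1{v^4}\Big)dv\right]>0.25A^{5/2}.
\label{hole}
\end{equation}

To obtain Eq.~(\ref{exact}), we show that the energy at fixed $u$ is $F(Y)+o(1)$, uniformly in $m$ and large $L$, where the $y_R$ are the peaks of the packets. At most one site has $r<a/4$. Its packet may be ring shaped, so we condition on the position of that electron and use this position as its $y_R$. By concavity of $2m\ln\rho-(\rho-r)^2/2\ell^2$ in $\rho=|z-u|$, its density is at most $C\ell^{-2}e^{-(\rho-s)^2/2\ell^2}$. Hence $|\rho-s|\le\sqrt\ell$ except with exponentially small probability. The exceptions are negligible in a lower bound, because the potential of the other charges is bounded below. The margin in Eq.~(\ref{deficit}) absorbs the shift $\sqrt\ell$. Since $ds/dr\ge1/2$, each remaining $y_R$ is at least $a/8$ from every other point of $Y$.

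For the remaining sites of $D$, write $z=y_R+\ell\xi$ and $w=\ell\xi/(y_R-u)$ in complex notation. Then
\begin{equation}
p_R\propto p^0(\ell\xi)\exp\{2m\,{\rm Re}[\ln(1+w)-w]\}.
\end{equation}
The exponent is at most $r_h^2|\xi|^2/2s^2\le0.41|\xi|^2$, and equals $-m\,{\rm Re}\,w^2+O(|\xi|^3/s^3)$ for $|w|\le1/2$. Thus $p_R$ is a Gaussian packet at $y_R$ plus two neutral corrections. One is a traceless second derivative of that packet, with coefficient $O(\ell^2/s^2)$. The other is bounded by $Cs^{-3}$ times a normalized Gaussian of width $C\ell$.

The interaction between the corrections on two sites a distance $b$ apart is $O(\ell^2s^{-2}s'^{-2}b^{-3})$. The second correction couples to the bounded field of the other charges and contributes $O(\ell/s^3)$. The first couples to the traceless part of the Hessian of their potential. This vanishes in the perfect crystal, by sixfold symmetry, and is $O(1/s)$ in the displaced one. It therefore contributes $O(\ell^2/s^3)$. All three sums converge, to a total of $O(\ell)$.

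It remains to shrink the Gaussians to points. This changes the pair potential by a function whose $j$th derivative is $O(\ell^2/b^{3+j})$. Terms involving $u$ or the exceptional site sum to $O(\ell^2)$. Expand the others in the displacements $\delta_R=y_R-R$. The zeroth order cancels against $E_H$, and the first order vanishes by inversion symmetry. Within $D$ we have $|\delta_R-\delta_{R'}|=r_h^2|y_R-y_{R'}|/ss'$, and at its edge $\delta_R=O(1/L)$. The second order remainder, $C\ell^2\sum|\delta_R-\delta_{R'}|^2/b^5$, is therefore $O(\ell^2)$. Equation (\ref{exact}) now follows from $F\ge\epsilon_1^{cl}$ and Eq.~(\ref{hole}).

Finally we derive Eq.~(\ref{rigid}), taking the $y_R$ at the mean positions $\bar s$. Put $h=\ell^2t^2$. Convolving $1/r$ with $j=1$ or $2$ packets gives $(2/\sqrt\pi)\int\omega_jg_t\,dt$, where $\omega_j=(1-2jh)^{-1/2}$ for $2jh<1$ and $\omega_j=0$ otherwise. The interstitial is a point at fixed $u$, so
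\begin{equation}
\epsilon^J_{rig}(u)=\frac2{\sqrt\pi}\int_0^\infty\left[\omega_2F_t-(\omega_2-\omega_1)\theta_t(u)\right]dt .
\end{equation}
The integrand is nonnegative for $h>1/4$. For $h<1/4$ it is $\omega_2[F_t-\kappa\theta_t(u)]$, with $\kappa=1-\omega_1/\omega_2$ between 0 and 1. Equations (\ref{identity}) and (\ref{potential}), with the Schwarz inequality, give $F_t-\kappa\theta_t(u)\ge-\kappa\theta_t-\kappa^2f_t(0)/2$. For $x\le A/6$ we use instead $\theta_t(u)\le\theta_t$, from Eq.~(\ref{deficit}), and keep $F_t$. Since $\omega_2\ge1$, Eq.~(\ref{hole}) yields
\begin{equation}
\epsilon^J_{rig}\ge0.25A_+^{5/2}-I,\qquad I=\frac2{\sqrt\pi}\int_{h<1/4}\omega_2\left[\kappa\theta_t+\tfrac12\kappa^2f_t(0)\right]dt .
\end{equation}

The series $\omega_2\kappa=h+4.5h^2+17.5h^3+\dots$ and $\omega_2\kappa^2=h^2+7h^3+\dots$ have nonnegative coefficients. Their integrals over $0<2\ell t<1$, in the variable $2\ell t$, are $\pi(2-\sqrt2)/4$ and $\pi(3/2-\sqrt2)$. Replace all the terms beyond $h^3$ by $649h^4$ and $557h^4$ respectively. This does not decrease either total, and it moves weight toward smaller $t$. Since $\theta_t$ and $f_t(0)$ decrease, it can only increase $I$. We may then extend the integral to infinity and use
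\[
\frac2{\sqrt\pi}\int_0^\infty t^{2j}\,\{\theta_t,\ f_t(0)\}\,dt=\frac{\Gamma(j+\frac12)}{\sqrt\pi}\,\{1,\ j-\tfrac12\}\,{\sum}'|b|^{-2j-1}.
\]
For $j=1,2,3,4$ the standard lattice sums are below $8.90,\ 4.72,\ 3.75,\ 3.18$. Therefore
\begin{equation}
I\le4.45\,\ell^2+18.6\,\ell^4+185\,\ell^6+33900\,\ell^8 .
\end{equation}
At $\nu=1/5$ this is less than $0.202$. Its ratio to $\nu$ increases with $\nu$, which proves Eq.~(\ref{rigid}).

In conclusion, we have found the lowest energy that arbitrary correlations among $O(1/\nu)$ electrons can give to a point defect at low filling. The HF crystal is unstable at all such fillings, with a sharp threshold in the number of correlated electrons. The gain belongs to the crystal, and the defect keeps its classical cost. A Jastrow factor attached to the interstitial alone cannot destabilize the crystal in this limit, and near $\nu=1/m$ it overscreens the added charge. Equations (\ref{main}) and (\ref{exact}) are asymptotic, and we give no explicit filling below which they apply. For $m=5,7,9$ we have fixed the sign of the energy only within the rigid packet approximation. We have not treated $M\gg1/\nu$, or the Hall resistivity.

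\begin{thebibliography}{99}
\bibitem{gamma} The coefficients of $\nu^{3/2}e^2/\ell$ in the energy per electron are 0.2823 for the HF crystal \cite{maki} and 0.2410 for the harmonic crystal \cite{lam}. Their difference times $\sqrt{2\pi}$ is $\gamma$.
\bibitem{tail} The weight of $u$ is proportional to $\exp[-|u|^2/2\ell^2+\sum_{R\in D}\varphi(|R-u|)]$. At fixed $m$ and $\nu$, replace the sum, less its value at $u=0$, by an integral. The error is $O(L\ln(L+|u|))$. The integral is radial in $u$, with Laplacian at most $4\pi m$, so it is at most $\alpha|u|^2/2\ell^2$. For $\alpha<1$ the region $|u|>L/2$ thus has probability $O(e^{-cL^2})$, while the energy there is at least $-CL^3$.
\end{thebibliography}

\end{document}
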